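\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
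\newcommand{\cV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}

\title[Unirational approximations to classifying spaces]{Unirational Projective Approximations to Classifying Spaces of Connected Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split connected reductive group over a field of characteristic
zero. We prove that every $G$-torsor on a projective scheme extends to a
smooth projective unirational variety containing that scheme. Over
$\mathbb C$, it follows that every skeleton of the classifying space $BG$
lifts to a smooth projective unirational variety carrying an algebraic
$G$-torsor. Among reductive groups, this property characterizes the
connected ones. Every failure of the integral Hodge conjecture that is given
by a characteristic class of a connected reductive group therefore occurs on
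a unirational variety. This applies in particular to the classes attached to
the Benson--Wood invariants of $\Spin(n)$. We also show that the torsion
index of $G$ is attained by an everywhere unramified torsor over a
unirational function field.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a split connected reductive group over a field $k$ of
characteristic zero. Fix a split maximal torus $T$ with character group
$T^*$ and Weyl group $W$, and a Borel subgroup $B\supset T$. When
$k=\mathbb C$, an algebraic $G$-torsor $E$ on a variety $X$ has a
classifying map
\[
  \theta_E:X\longrightarrow BG,
\]
and every $u\in H^*(BG;\mathbb Z)$ gives a characteristic class
$u(E)=\theta_E^*u$. The ring $H^*(BG;\mathbb Q)$ is generated by Chern
classes of representations. Thus $u(E)$ is an integral Hodge class whenever
$u$ has even degree and $X$ is smooth and projective.

These classes need not be algebraic. For $G=\Spin(n)$, Benson and Wood
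\cite{BensonWood} constructed generators of $\Sym(T^*)^W$ that include a
recursive family $q_i$, and each $q_i$ in their generating set is the
restriction of a class $u_i\in H^{2^{i+1}}(BG;\mathbb Z)$. Building on work
of Karpenko \cite{Karpenko}, Baek proved that, for $n\ge7$, the invariant
$q_i$ comes from the Chow ring of $BG$ only when $(n,i)=(10,3)$. He deduced
counterexamples to the integral Hodge conjecture modulo torsion
\cite[Theorem~1.1 and Corollary~1.3]{Baek}. The method goes back to Atiyah
and Hirzebruch \cite{AtiyahHirzebruch}. It was applied to other connected
groups by Pirutka--Yagita and Antieau \cite{PirutkaYagita,Antieau}.

All such arguments need an algebraic model of $BG$, and there are two
standard ones. Totaro's quotients of open subsets of representations
\cite{TotaroChow} are unirational. In general they are not proper, and the
torsor ramifies along the boundary of a compactification. Ekedahl's
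varieties \cite[Theorem~1.3]{Ekedahl} are smooth and projective. They are cut
out by enough equations to miss the boundary, and this gives up control of
their birational geometry. Grassmannians have both properties for $\GL_n$.
Ottem and Rennemo \cite{OttemRennemo} found Fano linear sections that
approximate the classifying space of $\operatorname{GO}(4)^\circ$. They also
showed that for $\operatorname{GO}(r)^\circ$ with $r\ge6$ the corresponding
sections are singular or have base-point-free canonical class.

We show that properness and unirationality can be had together for every
connected group, and indeed for every individual torsor.

\begin{theorem}\label{thm:extension}
Let $G$ be a split connected reductive group over a field $k$ of
characteristic zero. Let $Y$ be a projective $k$-scheme and $E_Y$ a
$G$-torsor on $Y$. Then there exist a smooth projective variety $X$,
unirational over $k$, a closed embedding $Y\hookrightarrow X$, and a
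$G$-torsor $E$ on $X$ such that
\[
  E|_Y\simeq E_Y.
\]
\end{theorem}

For example, Azumaya algebras and spin bundles on arbitrary projective
varieties are restrictions of such objects on smooth projective unirational
varieties. The word ``unirational'' cannot be replaced by ``stably
rational'', since the Brauer group of a stably rational smooth projective
complex variety is zero.

For the rest of the Introduction, let $k=\mathbb C$. An integral cohomology
class is \emph{algebraic modulo torsion} if it differs from an algebraic
class by a torsion class.

\begin{corollary}\label{cor:hodge}
Let $u\in H^{2i}(BG;\mathbb Z)$. Suppose that $u(E_Y)$ is not algebraic,
respectively not algebraic modulo torsion, for some torsor on a smooth
projective variety $Y$. Then the same holds for some torsor on a smooth
projective unirational variety.

In particular, for every $n\ge7$ there is a $\Spin(n)$-torsor $E$ on a
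smooth projective unirational variety such that $u_i(E)$ is not algebraic
modulo torsion for every $i$ in the Benson--Wood range with
$(n,i)\ne(10,3)$.
\end{corollary}

\begin{proof}
Extend $E_Y$ by Theorem~\ref{thm:extension}. Restriction to $Y$ sends $u(E)$
to $u(E_Y)$, and it preserves algebraic classes and torsion classes. For the
last assertion, use the torsor in the proof of \cite[Corollary~1.3]{Baek}.
The classes constructed there are its characteristic classes.
\end{proof}

The next consequence is a unirational form of the approximation theorems of
Atiyah--Hirzebruch and Ekedahl. Fix a CW structure on $BG$, and write
$BG^{(N)}$ for the $N$-skeleton. We call a torsor $E\to X$ a \emph{split
$N$-approximation} if there is a continuous map $\sigma:BG^{(N)}\to X$ such
that $\theta_E\circ\sigma$ is homotopic to the inclusion. In that case
$H^{<N}(BG)$ is a direct summand of $H^{<N}(X)$ for all coefficients,
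compatibly with products and cohomology operations in this range.

\begin{theorem}\label{thm:approximation}
Let $G$ be a complex reductive group, not assumed connected, and let
$N\ge1$. Then $G$ has a split $N$-approximation with smooth projective
unirational base if and only if $G$ is connected.
\end{theorem}

These torsors are as hard to split as the generic $G$-torsor. Recall that the
torsion index $t(G)$ is the index, in top degree, of the image of the
characteristic map $\Sym(T^*)\to\CH(G/B)$; see \cite{TotaroTorsion}.

\begin{corollary}\label{cor:torsion-index}
Let $G$ be connected. There is a $G$-torsor $E$ on a smooth projective
unirational variety, with function field $K$, such that the maps
\[
  \CH(E_K/B)\longrightarrow\CH(G/B),
  \qquad
  \Sym(T^*)\longrightarrow\CH(G/B)
\]
have the same image. In particular, the greatest common divisor of the
degrees of the finite extensions of $K$ that split $E_K$ is $t(G)$.
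\end{corollary}

Nonzero unramified cohomology classes on unirational or rationally connected
varieties were constructed by Artin--Mumford,
Colliot-Th\'el\`ene--Ojanguren, Peyre, Asok, and Schreieder
\cite{ArtinMumford,CTO,Peyre,Asok,Schreieder}. Unirational counterexamples to
the integral Hodge conjecture were obtained from such classes in
\cite{CTV,Schreieder}. Those constructions start from specially chosen
symbols at the generic point. We take from them the idea of removing
ramification by passing to a fibration. Here the group and the torsor are
arbitrary, and the torsor itself is extended over the whole variety.

The proof starts from a compactification of one of Totaro's quotients that
contains $Y$. We adjoin solutions of norm equations that are trivial along
$Y$ and approximate prescribed equations near the boundary. All these
equations are split by one fixed rational cover, so unirationality is
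preserved. After finitely many steps the torsor is locally trivial on the
non-archimedean boundary, by Steinberg's method of reduction to a maximal
torus \cite{Steinberg}. Section~2 introduces this boundary, and Section~3
shows that local triviality on it suffices to extend the torsor. Section~4
constructs the norm equations and proves Theorem~\ref{thm:extension}.
Section~5 proves Theorem~\ref{thm:approximation} and
Corollary~\ref{cor:torsion-index}.

\section{Preliminaries}
Until the end of Section~4, the group $G$ is split, connected, and reductive
over a field $k$ of characteristic zero. Let $\fg$ and $\ft$ be the Lie
algebras of $G$ and $T$. Fix a faithful representation $G\subset\GL(V)$, and
put $h=\dim V$. The weights of $V$ generate $T^*$, and $\GL(V)/G$ is affine
because $G$ is reductive. Varieties are geometrically integral. We use
resolution of singularities and principalization of ideals \cite{Hironaka}
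without further comment.

We need the following three facts.
\begin{enumerate}
\item[(P1)] The quotient map $\fg\to\ft/W$ has a section over $k$
\cite{Kostant}.
\item[(P2)] A torsor under a torus over a regular local ring is trivial if
it is trivial over the fraction field \cite[Theorem~4.1]{CTS}.
\item[(P3)] Let $\Gamma_0$ be a finite group and $M$ a $\Gamma_0$-module with
$\widehat H^0(\Gamma,M)=H^1(\Gamma,M)=0$ for every subgroup $\Gamma$. Then
$M$ is cohomologically trivial, and so is its tensor product with any
torsion-free $\Gamma_0$-module
\cite[Chapter~IX, Theorems~8 and~9]{SerreLocal}.
\end{enumerate}

Let $X$ be a smooth projective variety, let $D$ be an effective divisor on
$X$, and put $X^\circ=X\setminus D$. Give $k$ the trivial absolute value. The
Berkovich space $X^{\an}$ is compact and Hausdorff
\cite[\S3.5]{BerkovichBook}. A point $b\in X^{\an}$ consists of a scheme
point $x$, its \emph{support}, and an absolute value on $k(x)$ that is trivial
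on $k$. Write $H_b$ for the completion of $k(x)$ and $R_b$ for its valuation
ring. By properness there is a morphism $\Spec R_b\to X$. The image of the
closed point is the \emph{center} of $b$.

For a vector bundle $\cF$ on $X$, the submodule $\cF\otimes R_b$ is the unit
ball of a norm $\|\cdot\|$ on $\cF\otimes H_b$. Global sections have norm at
most $1$, and the norm of a local section is a continuous function of $b$.
Let $1_D$ be the canonical section of $\cO(D)$, and define
\[
  \partial X:=\{\,b\in X^{\an}:\|1_D\|(b)=1/2\,\}.
\]
This is a normalized form of the punctured neighborhood of $D$ considered by
Thuillier \cite{Thuillier}. It is compact. Its points have support in
$X^\circ$ and center in $D$. If $X'\to X$ is a surjective morphism of smooth
projective varieties, we equip $X'$ with the pullback of $D$. Then
$\partial X'$ is the inverse image of $\partial X$.

The local ring of $X^{\an}$ at $b$ is henselian, and its residue field is a
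henselian valued field that is dense in $H_b$
\cite[Theorems~2.1.5 and~2.3.3]{BerkovichEtale}. Since torsors are smooth,
this gives a fourth fact.
\begin{enumerate}
\item[(P4)] If a $G$-torsor on $X^\circ$ is trivial over $H_b$, where
$b\in\partial X$, then it has an analytic section on a neighborhood of $b$.
\end{enumerate}

\section{Lattices along the boundary}
In this section, $X$ and $D$ are as above and $E$ is a $G$-torsor on
$X^\circ$. A \emph{modification} is a birational morphism $X'\to X$, with
$X'$ smooth and projective, that is an isomorphism over $X^\circ$. Any two
modifications are dominated by a third, and $\partial X'=\partial X$.

\begin{proposition}\label{prop:model}
If $E$ is trivial over $H_b$ for every $b\in\partial X$, then $E$ extends to
a $G$-torsor on a modification of $X$.
\end{proposition}

We glue local extensions by means of cutoff functions. The first two lemmas
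adapt standard arguments on formal models and model functions; compare
\cite[\S7]{Gubler}. We include their proofs.

Let $\Delta$ be a divisor on a modification, supported over $D$. Put
$\phi_\Delta(b)=-\log_2|f(b)|$, where $f$ is a local equation of $\Delta$ at
the center of $b$. These functions form a group $\cD$ of continuous
functions on $\partial X$, and $\phi_D=1$. The group $\cD$ is stable under
minima, because $\cO(-\Delta)+\cO(-\Delta')$ becomes invertible on a further
modification. Hence it is also stable under maxima. For the same reason, if
$s$ is a global section of a line bundle on a modification and $M\ge0$ is an
integer, then
\begin{equation}\label{eq:truncation}
  \min\bigl(-\log_2\|s\|,\,M\bigr)\in\cD .
\end{equation}

\begin{lemma}\label{lem:cutoff}
Let $C_0,C_1\subset\partial X$ be disjoint compact sets, and let $M\ge0$ be
an integer. There is $\phi\in\cD$ with $0\le\phi\le M$ such that $\phi=0$
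near $C_0$ and $\phi=M$ near $C_1$.
\end{lemma}

\begin{proof}
A point of $X^{\an}$ is determined by the norms of the sections of the powers
of an ample line bundle. Hence the functions \eqref{eq:truncation} separate
the points of $\partial X$. By the lattice form of the Stone--Weierstrass
theorem, $\mathbb Q\cdot\cD$ is dense in the space of continuous functions.
Choose $\psi\in\mathbb Q\cdot\cD$ with $\psi<0$ on $C_0$ and $\psi>1$ on
$C_1$. Choose an integer $m>M$ with $m\psi\in\cD$, and take
$\phi=\min(M,\max(0,m\psi))$.
\end{proof}

For $\phi\in\cD$ and $b\in\partial X$, there is $a\in H_b^\times$ with
$|a|=2^{\phi(b)}$. If $L$ is an $R_b$-submodule of an $H_b$-vector space, we
put $L(\phi)=aL$. This does not depend on the choice of $a$.

Let $\cV=E\times^GV$, a vector bundle on $X^\circ$. A \emph{global lattice}
is a family of submodules $\Lambda_b\subset\cV\otimes H_b$, for
$b\in\partial X$, of the form $\Lambda_b=\Lambda\otimes R_b$, where $\Lambda$
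is a vector bundle extending $\cV$ to a modification. Every coherent
extension $\cF$ of $\cV$ to a modification defines a global lattice, with
$\Lambda_b$ the image of $\cF\otimes R_b$. Indeed, the $h$th Fitting ideal of
$\cF$ is trivial on $X^\circ$. After it is made invertible, the pullback of
$\cF$ modulo torsion is locally free \cite[Part~I, \S5.4]{RaynaudGruson}. A
\emph{lattice} on an open subset of $\partial X$ is a family that agrees with
some global lattice near each point.

\begin{lemma}\label{lem:lattices}
Let $\Omega\subset\partial X$ be open.
\begin{enumerate}
\item[(i)] If $\Lambda,\Lambda'$ are lattices on $\Omega$ and $\phi\in\cD$,
then the families $\Lambda+\Lambda'$, $\Lambda\cap\Lambda'$, and
$\Lambda(\phi)$ are lattices on $\Omega$.
\item[(ii)] If $\Lambda,\Lambda'$ are global lattices, then the function
\[
  \delta(\Lambda,\Lambda')(b)
  =\log_2\max\{\,|a|:a\in H_b,\ a\Lambda'_b\subset\Lambda_b\,\}
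\]
belongs to $\cD$. In particular, $\Lambda'(-M)\subset\Lambda$ for large $M$.
\item[(iii)] If $e_1,\ldots,e_h$ is an analytic frame of $\cV$ on a
neighborhood of $\Omega$ and $\phi_1,\ldots,\phi_h\in\cD$, then the modules
$\bigoplus_i(R_be_i)(\phi_i)$ form a lattice on $\Omega$.
\item[(iv)] A lattice on $\Omega$ agrees with a global lattice on any given
compact subset of $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we may assume that the lattices are global and that all data are
defined on one modification. The sum of the two bundles inside the sheaf of
rational sections of $\cV$ is a coherent extension of $\cV$. It gives
$\Lambda+\Lambda'$. The same construction for the dual of $\cV$ gives
$\Lambda\cap\Lambda'=(\Lambda^\vee+\Lambda'^\vee)^\vee$. The bundle
$\Lambda\otimes\cO(\Delta)$ gives $\Lambda(\phi_\Delta)$.

For (ii), regard the identity of $\cV$ as a rational homomorphism from
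$\Lambda'$ to $\Lambda$. Its matrix entries generate a fractional ideal that
is trivial on $X^\circ$. On a further modification this ideal is
$\cO(-\Delta)$, and then $\delta(\Lambda,\Lambda')=\phi_\Delta$.

For (iii), fix $b\in\Omega$, with support $x$. The modules in question do not
change when the frame is multiplied by a matrix sufficiently close to the
identity. Since $k(x)$ is dense in $H_b$, we may therefore assume, near $b$,
that the frame is algebraic. Choose a modification carrying an extension
$\Lambda^0$ of $\cV$ and divisors $\Delta_i$ with $\phi_i=\phi_{\Delta_i}$.
Write $e_i=\sigma_i/s$, where $\sigma_i$ and $s$ are global sections of
$\Lambda^0\otimes\cL$ and $\cL$ for some line bundle $\cL$, and $s(x)\ne0$.
Let $\Lambda$ be the global lattice defined by the coherent sheaf
\[
  \Lambda^0(-MD)+\sum_i\sigma_i\cdot\cL^{-1}(\Delta_i),
\]
and let $\psi$ be the function \eqref{eq:truncation}. For large $M$ and for
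$b'$ near $b$, we have $\psi(b')=-\log_2\|s\|(b')$. The first summand is then
redundant at $b'$, because the dual frame has locally bounded norm. Thus
$\Lambda(\psi)$ is the required family near $b$.

For (iv), let $\Lambda$ be a lattice on $\Omega$. Cover the given compact set
by finitely many compact sets $C_\nu$ such that $\Lambda$ agrees with a
global lattice $\Lambda_\nu$ on an open set $\Omega_\nu$ with
$C_\nu\subset\Omega_\nu\subset\Omega$. By (ii), choose $M\ge0$ with
$\Lambda_\nu(-M)\subset\Lambda_\mu$ for all $\mu,\nu$. By
Lemma~\ref{lem:cutoff}, choose $\phi_\nu\ge0$ in $\cD$ that equals $0$ on
$C_\nu$ and $M$ outside $\Omega_\nu$. Consider the global lattice
$\sum_\nu\Lambda_\nu(-\phi_\nu)$. At a point $b\in C_\mu$, its $\mu$th summand
is $\Lambda_b$, and every other summand is contained in $\Lambda_b$.
\end{proof}

A point $e\in E(H_b)$ gives an isomorphism $V\otimes H_b\to\cV\otimes H_b$.
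We call a lattice $\Lambda$ \emph{good at $b$} if $\Lambda_b=e(V\otimes R_b)$
for some such $e$. Sums of good lattices are usually not good, so the gluing
in (iv) does not preserve this property. The next lemma replaces it.

\begin{lemma}\label{lem:patching}
Let $C_1,C_2\subset\partial X$ be compact. Suppose that some global lattice
is good near $C_1$ and that $E$ has an analytic section near $C_2$. Then some
global lattice is good near $C_1\cup C_2$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be good on an open set $\Omega_1\supset C_1$. Let
$\Omega_2\supset C_2$ be an open subset of $\partial X$ whose closure lies in
the domain of the section. Over that domain, use the section to identify
$\cV\otimes H_b$ with $V\otimes H_b$, and put $L=V\otimes R_b$. By
Lemma~\ref{lem:lattices}, there is an integer $M\ge1$ such that
\begin{equation}\label{eq:bound}
  L(-M)\subset\Lambda\subset L(M)\qquad\text{on }\Omega_2.
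\end{equation}
We first change $\Lambda$ so that, near $C_1\cap C_2$, it is a translate of
$L$ by an element of $T$. We then extend this translate over $C_2$.

Choose a cocharacter $\lambda$ of $T$ that is positive on the roots of $B$ and
separates the distinct weights of $V$. Write $V=\bigoplus_{i\in I}V_i$, where
$I\subset\mathbb Z$ is finite and $\lambda$ acts on $V_i\ne0$ with weight
$i$. Then $T$ acts on $V_i$ through one character $\chi_i$. Put
\[
  L_i=V_i\otimes R_b,
  \qquad
  F^i=\bigoplus_{j\ge i}V_j\otimes H_b.
\]
The group $B$ preserves this filtration, and its unipotent radical acts
trivially on the graded pieces.

By Lemma~\ref{lem:cutoff}, choose $\phi\in\cD$ with $0\le\phi\le2M$ such that
$\phi=0$ near $\partial X\setminus\Omega_2$ and $\phi=2M$ on an open set
$\Omega_3$ with $C_2\subset\Omega_3\subset\Omega_2$. For $b\in\Omega_2$,
define
\begin{equation}\label{eq:shear}
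  \Lambda'_b=\sum_{i\in I}(\Lambda_b\cap F^i)(i\phi).
\end{equation}
To see that this is a lattice, take an integer $Q\ge M$ and put
\[
  \Theta^i=\bigoplus_{j\ge i}L_j(Q)\oplus\bigoplus_{j<i}L_j(-Q).
\]
By \eqref{eq:bound},
$\Lambda\cap\Theta^i=(\Lambda\cap F^i)+\bigoplus_{j<i}L_j(-Q)$. Moreover,
$\Lambda'$ contains $L(-M+i_0\phi)$, where $i_0=\min I$. For large $Q$ we
therefore have $\Lambda'=\sum_i(\Lambda\cap\Theta^i)(i\phi)$. This is a
lattice on $\Omega_2$ by Lemma~\ref{lem:lattices}(i) and (iii). It equals
$\Lambda$ wherever $\phi=0$. Hence it extends by $\Lambda$ to all of
$\partial X$, and the extension is global by Lemma~\ref{lem:lattices}(iv).

Let $b\in\Omega_1\cap\Omega_2$. Since $B\backslash G$ is proper and
$G\to B\backslash G$ is Zariski locally trivial, we have
$G(H_b)=B(H_b)G(R_b)$. Thus $\Lambda_b=gL$ with $g=tu$, where $t\in T(H_b)$
and $u$ lies in the unipotent radical of $B$. Choose $a\in H_b$ with
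$|a|=2^{\phi(b)}$. As $g$ preserves the filtration and $\phi\ge0$, formula
\eqref{eq:shear} becomes
\begin{equation}\label{eq:shear-good}
  \Lambda'_b=g\bigoplus_iL_i(i\phi)=g\lambda(a)L
  =t\lambda(a)\cdot\bigl(\lambda(a)^{-1}u\lambda(a)\bigr)L.
\end{equation}
In particular, $\Lambda'$ is good on $\Omega_1$.

By \eqref{eq:bound}, the entries of $g$ and $g^{-1}$ in a weight basis have
absolute value at most $2^M$. Since $t^{-1}$ is the diagonal part of
$g^{-1}$, the entries of $u=t^{-1}g$ are bounded by $2^{2M}$. In
$\lambda(a)^{-1}u\lambda(a)$, the block from $V_j$ to $V_i$ is multiplied by
$a^{j-i}$. For $b\in\Omega_1\cap\Omega_3$, this unipotent matrix is therefore
integral and preserves $L$. Hence \eqref{eq:shear-good} gives
\[
  \Lambda'_b=\tau_bL,\qquad\tau_b\in T(H_b),
  \qquad b\in\Omega_1\cap\Omega_3.
\]

Let $\Xi_i$ be a global lattice that equals
$L_i\oplus\bigoplus_{j\ne i}L_j(-Q)$ on $\Omega_2$. For large $Q$, the
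function $\delta(\Lambda',\Xi_i)\in\cD$ equals $\log_2|\chi_i(\tau_b)|$ on
$\Omega_1\cap\Omega_3$. Express the members of a basis of $T^*$ as integral
combinations of the $\chi_i$, and form the same combinations of these
functions. This defines a homomorphism $\Psi:T^*\to\cD$ such that
\[
  \Psi(\chi)(b)=\log_2|\chi(\tau_b)|
  \qquad(\chi\in T^*,\ b\in\Omega_1\cap\Omega_3).
\]
On $\Omega_3$, put $\Lambda''=\bigoplus_iL_i(\Psi(\chi_i))$. This is a
lattice by Lemma~\ref{lem:lattices}(iii). For every $b\in\Omega_3$, there is
$\tau\in T(H_b)$ with $\log_2|\chi(\tau)|=\Psi(\chi)(b)$ for all $\chi$,
since it suffices to arrange this on a basis of $T^*$. Then
$\Lambda''_b=\tau L$, so $\Lambda''$ is good on $\Omega_3$.

The lattices $\Lambda'|_{\Omega_1}$ and $\Lambda''$ agree on
$\Omega_1\cap\Omega_3$. They define a good lattice on $\Omega_1\cup\Omega_3$.
Apply Lemma~\ref{lem:lattices}(iv) to a compact neighborhood of
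$C_1\cup C_2$ in this set.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
By (P4), the space $\partial X$ is covered by finitely many compact sets near
each of which $E$ has an analytic section. Start with any global lattice and
$C_1=\varnothing$, and apply Lemma~\ref{lem:patching} repeatedly. We obtain a
vector bundle $\Lambda$ on a modification $X'$ that is good at every point of
$\partial X$.

Let $P$ be the $\GL(V)$-torsor of frames of $\Lambda$. The torsor $E$ is a
reduction of $P$ over $X^\circ$. It is given by a section over $X^\circ$ of
the affine morphism $P/G\to X'$. Each prime divisor of $X'$ lying over $D$
defines a point $b\in\partial X$, by a suitable normalization of its
valuation. Goodness at $b$ says that the section is integral over $R_b$, so
it is regular at the generic point of that divisor. Since $X'$ is normal and
$P/G\to X'$ is affine, the section extends to $X'$. The resulting reduction
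of $P$ extends $E$.
\end{proof}

\section{Norm equations and the extension theorem}
Let $Y$ and $E_Y$ be as in Theorem~\ref{thm:extension}, and put $d=\dim Y$.
For a large integer $\ell$, let
\[
  \mathcal U\subset\fg^{d+1}\times V^\ell\times\mathbb A^{\ell+1}
\]
be the open set of triples $(\xi,v,z)$ such that at least one of
$\xi_0,\ldots,\xi_d$ is regular semisimple, the components of $v$ span $V$,
and $z\ne0$. Let $G$ act in the natural way, trivially on $z$, and let $\Gm$
act by scalars on all factors. The pairs $(v,z)$ form a
$(\GL(V)\times\Gm)$-torsor over the product of a Grassmannian and
$\mathbb P^\ell$. Hence
\[
  X_0^\circ=\mathcal U/(G\times\Gm)
\]
is a smooth quasi-projective variety. It carries the $G$-torsor
$E=\mathcal U/\Gm$, the pullback $\cM$ of $\cO_{\mathbb P^\ell}(1)$, and
tautological sections $\xi_j$ of $(E\times^G\fg)\otimes\cM$. The open sets
$U_j$ on which $\xi_j$ is regular semisimple cover $X_0^\circ$. Fix a smooth
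projective compactification $X_0$ such that the boundary $D$ is a divisor and
the map to $\mathbb P^\ell$ extends to $X_0$.

Choose a very ample line bundle $\cM_Y$ on $Y$ whose tensor products with
$E_Y\times^G\fg$ and $E_Y\times^GV$ are globally generated. Choose $d+1$
general sections of the first product and $\ell$ general sections of the
second. The conditions on $\xi$ and $v$ above fail in codimension greater than
$d$, so they hold at every point of $Y$. Choose also $\ell+1$ sections of
$\cM_Y$ that embed $Y$ in $\mathbb P^\ell$. These data define a closed
embedding $Y\subset X_0^\circ$ with $E|_Y\simeq E_Y$. Taking $\ell$ large, we
may assume that
\begin{equation}\label{eq:codimension}
  \dim X_0-\dim T_yY\ge d\,|W|+d
\end{equation}
at every geometric point $y$ of $Y$.

Using $\xi_j$, form the finite cover $\mathcal U\times_{\ft/W}\ft$ of
$\mathcal U$. It descends to a cover $\Spec\cA_j\to X_0^\circ$ with an action
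of $W$, which is a $W$-torsor over $U_j$. For a subgroup $\Gamma\subset W$,
the ring $k[\ft]^\Gamma$ is a graded free $k[\ft]^W$-module, because it is a
direct summand of $k[\ft]$. Thus $\cA_j^\Gamma$ is a direct sum of at most
$|W|$ powers of $\cM$. We use such a decomposition to extend it to a vector
bundle on $X_0$; its multiplication is defined only on $X_0^\circ$. There we
have the norm and trace maps
\[
  \Nm_\Gamma,\Tr_\Gamma:\cA_j\longrightarrow\cA_j^\Gamma,
  \qquad
  \Nm_\Gamma(w)=\prod_{\gamma\in\Gamma}\gamma w,
  \quad
  \Tr_\Gamma(w)=\sum_{\gamma\in\Gamma}\gamma w.
\]
The trace is surjective, since $|\Gamma|$ is invertible. Over $U_j$, the
kernel of the norm on units is a torus split by $\cA_j$.

Put $K_0=k(X_0)$, and let $\widetilde K$ be the tensor product over $K_0$ of
the generic fibers of $\cA_0,\ldots,\cA_d$.

\begin{lemma}\label{lem:covers}
The following statements hold.
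\begin{enumerate}
\item[(i)] The algebra $\widetilde K$ is a purely transcendental field
extension of $k$.
\item[(ii)] Let $F$ be a field, let $x\in U_j(F)$, and put $A=x^*\cA_j$. If
$\Nm_\Gamma:A^\times\to(A^\Gamma)^\times$ is surjective for every
$\Gamma\subset W$, then $x^*E$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Over the regular semisimple locus, $\fg\times_{\ft/W}\ft$ is an open subset
of $G/T\times\ft$. Hence
\[
\begin{aligned}
  \widetilde K
  &=k\bigl((G/T\times\ft)^{d+1}\times V^\ell\times
    \mathbb A^{\ell+1}\bigr)^{G\times\Gm}\\
  &=k\bigl((G/T)^d\times\ft^{d+1}\times V^\ell\times
    \mathbb A^{\ell+1}\bigr)^{T\times\Gm}.
\end{aligned}
\]
The big cell of $G/T$ is $T$-equivariantly isomorphic to the sum of the root
spaces. Thus $\widetilde K$ is the field of invariants of a linear action of
a split torus. This proves (i).

For (ii), trivialize $x^*\cM$. By (P1), there is $\xi'\in\fg(F)$ with the
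same image in $\ft/W$ as $\xi_j$. This element is regular semisimple, and its
centralizer $S$ is a maximal torus of $G_F$. The points of $x^*E$ that carry
$\xi'$ to $\xi_j$ form an $S$-torsor. It therefore suffices to prove that
$H^1(F,S)=0$.

Let $F'$ be a field factor of $A$. It is Galois over $F$, with group
$\Gamma_0\subset W$. Over $F'$, the element $\xi'$ has the same invariants as
an element of $\ft$. The transporter between them is a $T$-torsor, so they
are conjugate and $S$ splits over $F'$. For $\Gamma\subset\Gamma_0$, the
$\Gamma$-module $F'^\times$ is a direct factor of $A^\times$. Thus
$\widehat H^0(\Gamma,F'^\times)=0$, while $H^1(\Gamma,F'^\times)=0$ by
Hilbert's Theorem~90. Since $S(F')$ is the tensor product of $F'^\times$ with
the cocharacter lattice of $S$, (P3) gives
$H^1(F,S)=H^1(\Gamma_0,S(F'))=0$.
\end{proof}

An \emph{admissible variety} is a smooth projective variety $X$ with a
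surjective morphism to $X_0$ and a closed embedding $Y\subset X$ over $X_0$,
such that $k(X)\otimes_{K_0}\widetilde K$ is a purely transcendental field
extension of $k$. Admissible varieties are unirational over $k$, and $X_0$ is
admissible by Lemma~\ref{lem:covers}(i). Morphisms of admissible varieties
are required to respect $X_0$ and $Y$. We keep the symbols $D$, $E$, $U_j$,
and $\cA_j$ for their pullbacks to $X$. Note that $Y\cap D=\varnothing$.

A \emph{norm problem} on $X$ consists of an index $j$, a subgroup
$\Gamma\subset W$, a Zariski open set $O\subset U_j$, a unit $u$ of
$\cA_j^\Gamma$ on $O$, and a compact set $C\subset\partial X\cap O^{\an}$. A
surjective morphism $X'\to X$ \emph{solves} the problem if $u$ belongs to
$\Nm_\Gamma(\cA_j\otimes H_{b'})$ for every $b'\in\partial X'$ lying over
$C$.

\begin{lemma}\label{lem:norm-problems}
Any finite set of norm problems on an admissible variety $X$ is solved by a
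surjective morphism $X'\to X$ of admissible varieties.
\end{lemma}

\begin{proof}
We first approximate the given units by rational sections that are equal to
$1$ along $Y$. Fix one problem $(j,\Gamma,O,u,C)$ and a point $b\in C$, with
support $x$. Put $\cF=\cA_j^\Gamma$, and let $C'$ be a compact neighborhood
of $b$ in $\partial X\cap O^{\an}$. On $C'$, the multiplication of $\cF$ and
the section $u^{-1}$ have bounded norm. Rational numbers have absolute value
at most $1$. The binomial series therefore gives $\eta>0$ with the following
property. If $b'\in C'$ and $u'\in\cF\otimes H_{b'}$ satisfies
$\|u'-u\|<\eta$, then $u'/u$ is the $|\Gamma|$th power of a unit of
$\cF\otimes H_{b'}$. In particular, $u'$ is a unit and $u'/u$ is a norm.

Let $\cL$ be very ample on $X$. The closure of $x$ meets $D$, so $x\notin Y$.
We can thus write $u-1=\epsilon_0/s_0$ with
\[
  s_0\in H^0(X,\cL^{m_0}),\qquad s_0(x)\ne0,\qquad
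  \epsilon_0\in H^0(X,\cI_Y\otimes\cF\otimes\cL^{m_0}).
\]
Choose $t\in H^0(X,\cL)$ that does not vanish at the center of $b$, so that
$\|t\|(b)=1$. Put $\gamma=\|s_0\|(b)/2$. Choose $M\ge0$ such that
\[
  2^{-M}<\gamma,
  \qquad
  2^{-M}\gamma^{-1}\max(1,\|u-1\|)<\eta\quad\text{on }C'.
\]
Next choose $m$ so large that, with $\cN=\cL^{m_0+m}$, both $\cN(-MD)$ and
$\cI_Y\otimes\cF\otimes\cN(-MD)$ are globally generated. Consider the pairs
\begin{equation}\label{eq:perturbation}
\begin{aligned}
  s&=t^ms_0+s_1,&
  s_1&\in H^0(X,\cN(-MD)),\\
  \epsilon&=t^m\epsilon_0+\epsilon_1,&
  \epsilon_1&\in H^0(X,\cI_Y\otimes\cF\otimes\cN(-MD)).
\end{aligned}
\end{equation}
As sections of $\cN$ and $\cF\otimes\cN$, the perturbations $s_1$ and
$\epsilon_1$ have norm at most $2^{-M}$ on $\partial X$. Let $\Omega$ be the
set of interior points of $C'$ at which $\|t^ms_0\|>\gamma$. It is an open
neighborhood of $b$ in $\partial X$. On $\Omega$, every pair
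\eqref{eq:perturbation} satisfies $\|s\|>\gamma$ and
\begin{equation}\label{eq:approximation}
  \Bigl\|1+\frac{\epsilon}{s}-u\Bigr\|
  =\Bigl\|\frac{\epsilon_1-(u-1)s_1}{s}\Bigr\|<\eta.
\end{equation}
For each problem, finitely many such sets $\Omega$ cover $C$. Index all the
sets so obtained by $\nu$, and denote the corresponding data by
$\Omega_\nu,\cA_\nu,\Gamma_\nu,\cF_\nu,\cN_\nu$.

We now choose the pairs $(s_\nu,\epsilon_\nu)$ generally in the affine spaces
\eqref{eq:perturbation}. This is possible over $k$, which is infinite. The
sections $s_1$ generate $\cN$ along $Y$, so we may assume the following.
\begin{enumerate}
\item[(a)] No $s_\nu$ vanishes identically on an irreducible component of
$Y$.
\item[(b)] At most $d$ of the $s_\nu$ vanish at any point of $Y$.
\end{enumerate}
At a geometric point $y$ of $Y$, the differential of $\epsilon_\nu$ is a
linear map from $T_yX/T_yY$ to the fiber of $\cF_\nu\otimes\cN_\nu$. By global
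generation, every such map occurs in \eqref{eq:perturbation}. Let $J$ be a
set of at most $d$ indices. The sum of the corresponding fibers has dimension
at most $d\,|W|$. By \eqref{eq:codimension}, the nonsurjective maps from
$T_yX/T_yY$ to this sum have codimension greater than $d$. A dimension count
over $Y$ now shows that we may also assume the following.
\begin{enumerate}
\item[(c)] For every such $J$, the map $(d\epsilon_\nu)_{\nu\in J}$ is
surjective at every point of $Y$.
\end{enumerate}

In the total space of $\bigoplus_\nu\cA_\nu$ over $X^\circ$, let $Z$ be the
closed subscheme defined by
\begin{equation}\label{eq:norm-equations}
  s_\nu\bigl(\Nm_{\Gamma_\nu}(w_\nu)-1\bigr)=\epsilon_\nu
  \qquad\text{for all }\nu.
\end{equation}
Since $\epsilon_\nu$ vanishes on $Y$, the unit section $w_\nu=1$ embeds $Y$
in $Z$. Along this copy of $Y$, the differential of the $\nu$th equation is
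\[
  s_\nu\Tr_{\Gamma_\nu}(dw_\nu)-d\epsilon_\nu.
\]
For the indices with $s_\nu(y)=0$, these maps are jointly surjective on
$T_yX$, by (b) and (c). For each other index, the map is surjective in the
variable $dw_\nu$, which occurs in no other equation. Hence $Z$ is smooth
along $Y$. It is smooth over $X$ at the points of $Y$ where no $s_\nu$
vanishes.

Put $u_\nu=1+\epsilon_\nu/s_\nu$. By \eqref{eq:approximation}, it is a regular
unit at the support of every point of $\Omega_\nu$, and hence at the generic
point of $X$. The generic fiber of $Z\to X$ is therefore the product of the
torsors
\[
  P_\nu:\quad\Nm_{\Gamma_\nu}(w_\nu)=u_\nu
\]
under tori that are split by $k(X)\otimes_{K_0}\widetilde K$. It is
geometrically integral, and it becomes rational over that field. Let $Z'$ be
its closure, the only component of $Z$ that dominates $X$. Each irreducible
component of $Y$ lies in a unique component of $Z$, and that component
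dominates $X$ by (a). Thus $Y$ is a closed subscheme of the smooth locus of
$Z'$. Let $X'$ be a smooth projective compactification of this smooth locus
to which the morphism to $X$ extends. Then $X'$ is admissible.

Finally, let $b'\in\partial X'$ lie over $\Omega_\nu$, and let $x'$ be its
support. At $x'$, the algebra $\cA_\nu$ is \'etale and $u_\nu$ is a regular
unit. Thus $P_\nu$ is a torsor under a torus over the regular local ring
$\cO_{X',x'}$. It has a point over $k(X')$, so it is trivial by (P2). Hence
$u_\nu$ is a norm over $H_{b'}$. By \eqref{eq:approximation} and the choice
of $\eta$, so is the unit $u$ of the corresponding problem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
The data descend to a finitely generated subfield of $k$, and the conclusion
is preserved by extension of the base field. We may therefore assume that $k$
is countable.

An admissible variety $X$ then has countably many Zariski open sets $O$, with
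countably many units on each. Write each $\partial X\cap O^{\an}$ as the union
of a sequence of compact sets, for example those on which the ideal of
$X\setminus O$ has norm at least $2^{-m}$. Enumerate the norm problems on $X$
whose compact sets belong to these sequences. Norm problems can be pulled
back along surjective morphisms of admissible varieties. By
Lemma~\ref{lem:norm-problems}, there is thus a tower of admissible varieties
\[
  X_0\longleftarrow X_1\longleftarrow X_2\longleftarrow\cdots
\]
in which $X_{m+1}$ solves the first $m$ problems on each of
$X_0,\ldots,X_m$.

Let $\Sigma_m\subset\partial X_m$ be the set of points $b$ such that $E$ is
nontrivial over $H_b$. It is compact by (P4), and $\Sigma_{m+1}$ maps to
$\Sigma_m$. Suppose that every $\Sigma_m$ is nonempty. Then there is a
compatible sequence of points $b_m\in\Sigma_m$. Let $x_m$ be the support of
$b_m$, put $F=\bigcup_mH_{b_m}$, and choose $j$ with $x_0\in U_j$.

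Let $\Gamma\subset W$, and let $u$ be a unit of $\cA_j^\Gamma\otimes F$. It is
defined over some $H_{b_m}$. The field $k(x_m)$ is dense in $H_{b_m}$, and
units close to $1$ are $|\Gamma|$th powers. After multiplying $u$ by a norm,
we may therefore assume that it is the value of a unit defined on a Zariski
neighborhood of $x_m$. One of the enumerated problems on $X_m$ consists of
this unit and a compact set containing $b_m$. That problem is solved at a
later stage, so $u$ is a norm over $F$. By Lemma~\ref{lem:covers}(ii), the
torsor $E$ is trivial over $F$. It is then trivial over some $H_{b_m}$, a
contradiction.

Hence $\Sigma_m=\varnothing$ for some $m$. By Proposition~\ref{prop:model},
the torsor $E$ extends from $X_m^\circ$ to a modification $X$ of $X_m$. The
variety $X$ is smooth, projective, and unirational over $k$. It contains
$Y\subset X_m^\circ$, and $E|_Y\simeq E_Y$.
\end{proof}

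\section{Approximations and the torsion index}
Throughout this section, $k=\mathbb C$.

\begin{proof}[Proof of Theorem~\ref{thm:approximation}]
A split $N$-approximation with $N\ge1$ induces a surjection
$\pi_1(X)\to\pi_1(BG)=\pi_0(G)$. Smooth projective unirational varieties are
simply connected \cite{SerreUnirational}. Thus the condition is necessary.

Conversely, let $G$ be connected, and put $H=G\times\Gm$. The construction in
\cite[proof of Theorem~1.3]{Ekedahl} gives an open subset $U$ of a
representation of $H$, with smooth quasi-projective free quotient $U/H$, and a
general linear section $Y$ of $U/H$ that is projective. Both $\dim Y$ and the
codimension of the complement of $U$ may be taken greater than $N$. The map
$U/H\to BH$ is then $N$-connected. The inclusion $Y\subset U/H$ is
$(\dim Y)$-connected, by the Lefschetz theorem for general linear sections of
smooth quasi-projective varieties \cite[Part~II, \S1.2]{GoreskyMacPherson}.
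Hence the composite $BG^{(N)}\to BG\to BH$ lifts to $Y$ up to homotopy. The
$G$-torsor on $Y$ induced by $H\to G$ is therefore a split $N$-approximation.

Extend this torsor to a smooth projective unirational variety $X$ by
Theorem~\ref{thm:extension}. The composite $BG^{(N)}\to Y\subset X$ is the
required map $\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torsion-index}]
Take $E\to X$ and $\sigma$ from Theorem~\ref{thm:approximation}, with
$N>2\dim G/B$. The image of $\Sym(T^*)$ is contained in that of
$\CH(E_K/B)$, because characters define line bundles on $E_K/B$.

Conversely, extend a class on $E_K/B$ to a class $a\in\CH(E/B)$. The pullback
of $E/B$ to the irreducible variety $E$ is $E\times G/B$, whose Chow ring is
$\CH(E)\otimes\CH(G/B)$. Hence $a$ has the same restriction to a closed fiber
as to the geometric generic fiber. Identify $\CH(G/B)$ with
$H^*(G/B;\mathbb Z)$, and pull the cycle class of $a$ back to $\sigma^*E/B$.
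Up to homotopy, this space is the restriction of the fibration $BT\to BG$ to
$BG^{(N)}$. Its map to $BT$ is $N$-connected. The restriction of $a$ to a
fiber therefore comes from $H^*(BT;\mathbb Z)=\Sym(T^*)$. This proves the
equality of the two images.

A field extension splits $E_K$ exactly when $E_K/B$ has a point over it,
since $B$-torsors over fields are trivial. The last assertion is thus the
equality of the two images in top degree.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:extension} gives no bound on $\dim X$. Also,
Theorem~\ref{thm:approximation} realizes the cohomology of $BG$ in a range
only as a direct summand, whereas Ekedahl's varieties have exactly the
cohomology of $B(G\times\Gm)$ in a range. For semisimple $G$, a unirational
variety with that stronger property has Picard number one and is therefore
Fano. We do not determine which groups have such Fano approximations.
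\end{remark}

\end{document}
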